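\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Fp{\mathbb{F}_p}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\v{\varphi}
\def\eps{\epsilon}
\def\S{\Sigma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Eta-invariants of slice links and boundary links: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Friedl's two main results on eta-invariants of links: their vanishing for slice links and representations of $p$-groups, and their expression in terms of the Seifert matrix of a boundary link. The first needs only two elementary inductions. The second is a special case of a formula for any closed manifold with a map to a free group. That formula comes from a single intersection number, in all odd dimensions and for all unitary representations.
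\end{abstract}
\maketitle

\section{Introduction}

Let $q\geq 1$. By a link we mean an ordered union $L=L_1\cup\dots\cup L_m$ of disjoint smoothly embedded oriented $(2q-1)$-spheres in $S^{2q+1}$. Two links are concordant if they are the ends of $m$ disjoint cylinders in $S^{2q+1}\times[0,1]$. A link is slice if its components bound disjoint disks in $D^{2q+2}$. We write $M_L$ for the closed manifold obtained by zero-framed surgery on $L$.

Suppose that the components of $L$ bound disjoint oriented manifolds $V_1,\dots,V_m\subset S^{2q+1}$, so that $L$ is a boundary link. Let $F$ be the free group on $t_1,\dots,t_m$. Recording $t_j^{\pm1}$ each time a loop crosses $V_j$ defines a homomorphism $\v:\pi_1(M_L)\to F$, and $(L,\v)$ is called an $F$-link. Put $V=\bigcup V_j$ and choose bases for the groups $H_q(V_j)$ modulo torsion. The pairing $(a,b)\mapsto\lk(a,b^+)$ on $H_q(V)$ is then given by a block matrix $A=(A_{ij})$, called a Seifert matrix of $(L,\v)$.

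Atiyah, Patodi and Singer \cite{APS75} assign a real number $\eta_\a(M)$, the reduced eta-invariant, to a closed odd-dimensional manifold $M$ with a representation $\a:\pi_1(M)\to U(k)$. Levine \cite{L94} applied these numbers to link concordance. Building on his work, Friedl \cite{F05} obtained the following sliceness obstruction, which contains those of Smolinsky \cite{S89} and of Cha and Ko \cite{CK99}.

\begin{theorem}[{\cite[theorems 1.6 and 1.7]{F05}}]\label{thmslice}
Let $L\subset S^{2q+1}$ be a slice link with meridians $\mu_1,\dots,\mu_m\in\pi_1(M_L)$, and let $p$ be a prime.
\begin{enumerate}
\item If $\a:\pi_1(M_L)\to U(k)$ factors through a finite $p$-group, then $\eta_\a(M_L)=0$.
\item If $U_1,\dots,U_m\in U(k)$ generate a finite $p$-group, then exactly one representation $\b:\pi_1(M_L)\to U(k)$ factors through a finite $p$-group and has $\b(\mu_j)=U_j$ for all $j$. It satisfies $\eta_\b(M_L)=0$.
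\end{enumerate}
\end{theorem}

Friedl also computed the invariants of boundary links. Put $\eta(1)=0$ and $\eta(e^{2\pi ia})=1-2a$ for $0<a<1$. For a unitary matrix $B$ let $\eta(B)$ be the sum of $\eta(z)$ over its eigenvalues $z$, counted with multiplicity. The signature of a skew-hermitian matrix or form $H$ means that of $iH$.

\begin{theorem}[{\cite[theorems 1.8 and 4.5]{F05}}]\label{thmformula}
Let $(L\subset S^{2q+1},\v)$ be an $F$-link with Seifert matrix $A$, and let $\a:F\to U(k)$ be any representation. Put $\eps=(-1)^q$ and $U_j=\a(t_j)$. Then
\[
\eta_{\a\circ\v}(M_L)=\sum_{j=1}^m\sigma_j\,\eta(U_j)+\sign\big((A+\eps UA^t)(1-U^{-1})\big).
\]
Here $A$ stands for $A\otimes\mathrm{id}_k$, the matrix $U$ is block diagonal with blocks $\mathrm{id}\otimes U_j$, and $\sigma_j$ is $\sign(A_{jj}+A_{jj}^t)$ for $q$ even and $0$ for $q$ odd.
\end{theorem}

Since $A_{ij}=-\eps A_{ji}^t$ for $i\neq j$, the diagonal and off-diagonal blocks of the matrix in the theorem are
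\[
A_{jj}\otimes(1-U_j^{-1})-\eps A_{jj}^t\otimes(1-U_j)
\quad\text{and}\quad
A_{ij}\otimes(1-U_i)(1-U_j^{-1}).
\]

\begin{remark}
Our numbering refers to the June 2003 preprint of \cite{F05}. We have stated what its proofs establish, which differs from its wording in the following respects.

In theorem 1.7 there, the $U_j$ are monomial matrices whose eigenvalues have $p$-power order, and the proof uses that they generate a $p$-group. This has to be assumed, as two transpositions in $U(3)$ show. Uniqueness also has to be restricted as above. For the square knot, an abelian representation and a representation onto $S_3\subset U(3)$ can send the meridian to the same transposition.

In theorem 4.5 there, the index $i$ is summed twice. Also $\eps$ is misprinted as $(-1)^{q+1}$; theorem 1.8 and section 7.1 have $(-1)^q$.
\end{remark}

The purpose of this paper is to simplify the proofs. Beyond textbook algebra and topology we use only the signature theorem of \cite{APS75} and, for theorem \ref{thmformula}, the value of the eta-invariant on $\S\times S^1$. Both are also used in \cite{F05}.

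The original proof of theorem \ref{thmslice} goes through Milnor's invariants, Stallings' theorem \cite{S65}, structures over the nilpotent quotients of $F$, Levine's theorem on homology bordisms, and a comparison with the unlink. The later treatment of $p$-group representations by Cha and Friedl \cite{CF13} combines Stallings' theorem, a matrix lemma of Strebel \cite{St74} and Levine, and a chain contraction argument. We work directly with the exterior of the slice disks, and use only that a $p$-group has a central series and fixes a vector in every nonzero $\Fp$-representation. The two resulting inductions are standard in substance. The first is the obstruction theory behind Stallings' theorem, and the second is a form of the Strebel--Levine argument; compare also \cite{CH08} and \cite{C10}. Here only the shorter route is our contribution.

The original proof of theorem \ref{thmformula} pushes $V$ into the ball and attaches handles. It finds the twisted homology by two Mayer--Vietoris arguments and evaluates an equivariant intersection form case by case. A further argument is needed when $q=1$ and some $U_j$ has eigenvalue $1$. Computations of this kind also appear in \cite{K89}, \cite{CK99}, \cite{COT04} and \cite{CFT18}. From them we take the ideas of pushing in a hypersurface and of capping off tubes around it.

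Our simplification is to push the hypersurface into $M_L\times I$, where the link plays no role. All cycles can then be read off from a cell structure. Moreover two cycles can be placed on \emph{nested} tubes, so that they meet only where the outer tube passes through the inner cap. This gives the matrix at once, already factored, with no cases to distinguish. It also proves a formula for arbitrary closed manifolds (theorem \ref{thmgeneral}). The closest results of that generality known to us are Neumann's computation for representations factoring through free abelian groups \cite{N79}, and the cut-and-paste formulas of Kirk and Lesch \cite{KL04} and Toffoli \cite{T20}, which involve Maslov indices. We do not use them.

Section \ref{secfacts} fixes conventions and states the two quoted results. Section \ref{secslice} proves theorem \ref{thmslice} and the corresponding concordance invariance. Section \ref{secformula}, which is independent of section \ref{secslice}, proves theorem \ref{thmformula}.

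\section{The eta-invariant and signatures}\label{secfacts}

Manifolds are smooth, compact and oriented, and boundaries are oriented with the outward normal first. Smooth surgery requires link components to be parametrized by standard spheres; slice disks and concordances are understood to extend the parametrizations.

A representation $\a:\pi_1(X)\to U(k)$ determines the flat bundle $\tilde X\times_{\pi_1(X)}\C^k$, in which transport around a loop $g$ is $\a(g)^{-1}$. We write $H^\a_*(X)$ for homology with coefficients in this bundle. Intersection numbers are extended to chains with coefficients by
\[ (a\otimes v)\cdot(b\otimes w)=(a\cdot b)\,v^*w, \]
where $v^*=\bar v^t$. If $\dim W=2q+2$, then $\sign_\a(W)$ denotes the signature of the resulting form on $H^\a_{q+1}(W)$. This form vanishes on classes that come from $\partial W$.

For disjoint null-homologous $q$-cycles $a,b$ in a closed $(2q+1)$-manifold, put $\lk(a,b)=a\cdot c$ where $\partial c=b$. For integral cycles we have $\lk(a,b)=-\eps\lk(b,a)$, where $\eps=(-1)^q$.

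We will repeatedly use that pulling a form back along a surjective linear map does not change its signature, since it only enlarges the radical.

As in \cite{N79} and \cite{F05}, the sign of $\eta_\a$ is normalized so that the signature theorem reads as follows.

\begin{theorem}[{\cite[theorem 2.4]{APS75}}]\label{thmaps}
If $W$ has dimension $2q+2$ and $\a:\pi_1(W)\to U(k)$ is a representation, then
\[ \eta_\a(\partial W)=\sign_\a(W)-k\sign(W). \]
\end{theorem}

The invariant is additive over components, changes sign with the orientation, and is zero for trivial representations.

\begin{theorem}[{\cite[theorem 1.2]{N79}}]\label{thmproduct}
Let $\S$ be a closed $2q$-manifold. If $\a$ is pulled back to $\S\times S^1$ from the representation of $\pi_1(S^1)$ sending the positive generator to $B\in U(k)$, then
\[ \eta_\a(\S\times S^1)=\sign(\S)\,\eta(B). \]
\end{theorem}

Here $\sign(\S)=0$ for $q$ odd. For $q$ even the sign of the right side depends on conventions; it is checked against ours at the end of section \ref{secgeneral}.

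\section{Eta-invariants of slice links and concordant links}\label{secslice}

\subsection{Extending representations and vanishing of signatures}

\begin{lemma}\label{lemextend}
Let $Y\subset X$ be connected CW complexes and let $G$ be a nilpotent group. The restriction map $\Hom(\pi_1(X),G)\to\Hom(\pi_1(Y),G)$ is
\begin{enumerate}
\item injective if $H_1(X,Y)=0$,
\item surjective if $H_1(X,Y)=H_2(X,Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the center of $G$. By induction on the nilpotency class we may assume the lemma for $G/C$.

(1) Two homomorphisms that agree on $\pi_1(Y)$ agree modulo $C$. Their quotient is thus a homomorphism $\pi_1(X)\to C$ that is trivial on $\pi_1(Y)$. It is trivial because $H_1(Y)\to H_1(X)$ is onto.

(2) Given $g:\pi_1(Y)\to G$, extend its reduction modulo $C$ to $\bar f:\pi_1(X)\to G/C$. The obstruction to lifting $\bar f$ to $G$ is the class of the pulled back central extension in $H^2(\pi_1(X);C)\subset H^2(X;C)$. It restricts to zero on $Y$, where $g$ is a lift. Since $H^2(X,Y;C)=0$, it is zero. So $\bar f$ has a lift $f$. On $\pi_1(Y)$ we have $g=f\chi$ for a homomorphism $\chi$ to $C$. As $H_1(Y)\cong H_1(X)$, we can extend $\chi$ over $\pi_1(X)$, and then $f\chi$ extends $g$.
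\end{proof}

\begin{lemma}\label{lemvanish}
Let $W$ be a connected $(2q+2)$-manifold and let $Y\subset\partial W$ be a subcomplex with $H_{q+1}(W,Y;\Fp)=0$. If $\a:\pi_1(W)\to U(k)$ has image a finite $p$-group $P$, then $\eta_\a(\partial W)=0$.
\end{lemma}

\begin{proof}
Every nonzero $\Fp[P]$-module has a nonzero fixed vector. Hence $\Fp[P]$ has a finite filtration whose quotients are trivial modules $\Fp$, and the long exact coefficient sequences give $H_{q+1}(W,Y;\Fp[P])=0$. This group is the $\Fp$-homology of the $P$-cover of $(W,Y)$, a finite CW pair. By universal coefficients the complex homology of that cover vanishes in the same degree, that is, $H_{q+1}(W,Y;\C[P])=0$.

The module $\C^k$ is a summand of $\C[P]^k$, so $H^\a_{q+1}(W,Y)=0$. Thus all of $H^\a_{q+1}(W)$ comes from $\partial W$, and $\sign_\a(W)=0$. The case of the trivial representation gives $\sign(W)=0$. Now apply theorem \ref{thmaps}.
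\end{proof}

\subsection{Proof of theorem \ref{thmslice}}

Let $W$ be the exterior of the slice disks, so that $\partial W=M_L$. Let $Y\subset M_L$ be a wedge of $m$ circles representing $\mu_1,\dots,\mu_m$. Alexander duality gives $H_*(W,Y)=0$. Also $H_1(M_L,Y)=0$, because the meridians generate $H_1(M_L)$.

Suppose that $U_1,\dots,U_m$ generate a finite $p$-group $P$. The group $\pi_1(Y)$ is free and $P$ is nilpotent. By lemma \ref{lemextend}(2), the assignment $\mu_j\mapsto U_j$ extends to a homomorphism $\pi_1(W)\to P$. Its restriction $\b$ to $\pi_1(M_L)$ has $\eta_\b(M_L)=0$ by lemma \ref{lemvanish}.

Let $\b'$ be another representation of $\pi_1(M_L)$ with $\b'(\mu_j)=U_j$ whose image is a finite $p$-group $P'$. Then $P\subset P'$, and $\b=\b'$ by lemma \ref{lemextend}(1) for the pair $(M_L,Y)$ and the group $P'$. This proves (2). Part (1) is the case $U_j=\a(\mu_j)$. \qed

\subsection{Concordance invariance}

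The same two lemmas give Friedl's concordance theorem. Let $G$ be the quotient of $F$ by a term of its lower central series. A $G$-structure on $L$ is a homomorphism $\pi_1(M_L)\to G$ that sends some choice of meridians to $t_1,\dots,t_m$.

\begin{theorem}[{\cite[theorem 3.8]{F05}}]
Let $L,L'$ be concordant links with $G$-structures $\v,\v'$. There is an automorphism $\psi$ of $G$, sending each $t_j$ to a conjugate of itself, such that
\[ \eta_{\a\circ\v}(M_L)=\eta_{\a\circ\psi\circ\v'}(M_{L'}) \]
for every $\a:G\to U(k)$ that factors through a group of prime power order.
\end{theorem}

\begin{proof}
Surgery along the concordance gives a cobordism $W$ from $M_L$ to $M_{L'}$, and $H_*(W,M_L)=0$ by Alexander duality and excision. By lemma \ref{lemextend}(2), $\v$ extends to $\Phi:\pi_1(W)\to G$.

Choose meridians $\mu_j'$ of $L'$ with $\v'(\mu_j')=t_j$. Corresponding meridians of $L$ and $L'$ are conjugate in $\pi_1(W)$, so $\Phi(\mu_j')$ is conjugate to $t_j$. Define an endomorphism of the free nilpotent group $G$ by $\psi(t_j)=\Phi(\mu_j')$. It induces the identity on the abelianization, hence on every lower central quotient $G_n/G_{n+1}$, so it is an automorphism. The maps $\Phi$ and $\psi\circ\v'$ agree on the $\mu_j'$, hence on $\pi_1(M_{L'})$ by lemma \ref{lemextend}(1). Apply lemma \ref{lemvanish} to $\a\circ\Phi$ with $Y=M_L$.
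\end{proof}

\section{Computing eta-invariants from a hypersurface}\label{secformula}

\subsection{A formula for closed manifolds}\label{secgeneral}

Let $M$ be a closed connected $(2q+1)$-manifold. Let $\S=\S_1\sqcup\dots\sqcup\S_m$ be a closed hypersurface with an orientation-preserving collar $\S\times[-3,3]\subset M$. Crossings with the $\S_j$ define $\v:\pi_1(M)\to F$. By transversality, every homomorphism to $F$ arises in this way.

Fix $\a:F\to U(k)$ and put $U_j=\a(t_j)$. Let $U$ act on chains in $\S$ with constant coefficients $\C^k$, by $U_j$ on $\S_j$. For such a chain $x$ write $x^\pm=x\times\{\pm2\}$. On the space
\[ K=\{x\in H_q(\S;\C^k)\mid (1-U^{-1})x\text{ maps to zero in }H_q(M;\C^k)\} \]
define
\[ \l(x,y)=\lk\big(x^--(U^{-1}x)^+,\ (1-U^{-1})y\big). \]
The two cycles on the right are null-homologous in $M$. The second lies in $\S$ and the first lies in its complement, so $\l$ is well defined. The proof below shows that it is $(-\eps)$-hermitian.

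\begin{theorem}\label{thmgeneral}
In this situation
\[ \eta_{\a\circ\v}(M)=\sum_{j=1}^m\sign(\S_j)\,\eta(U_j)+\sign(\l). \]
\end{theorem}

\begin{proof}
\emph{The cobordism.} Let $r$ be the first coordinate on $[-3,3]\times M$ and let $s$ be the collar coordinate. As $\dim\S$ is even, the part lying over the collar is the oriented product $[-3,3]^2\times\S$, with coordinates $(r,s)$ on the square. Let $D$ be the unit disk in the square and put
\[ W=([-3,3]\times M)\setminus(\operatorname{int}D\times\S). \]
Call $\{r\geq1,\,s=0\}\times\S$ the wall. Give $W$ the flat bundle that is trivial off the wall and has transport $U_j^{-1}$ across its $j$-th part, in the direction of increasing $s$. We denote this bundle by $\a$ as well.

The boundary of $W$ consists of $M$ with the representation $\a\circ\v$, of $-M$ with the trivial representation, and of the manifolds $-(\S_j\times\partial D)$, on which the circle is sent to $U_j$. Theorems \ref{thmaps} and \ref{thmproduct} give
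\begin{equation}\label{eqaps}
\eta_{\a\circ\v}(M)-\sum_{j=1}^m\sign(\S_j)\,\eta(U_j)=\sign_\a(W)-k\sign(W).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\draw[gray] (-3,-3) rectangle (3,3);
\draw[line width=2pt] (1,0)--(3,0) node[right]{wall};
\draw (0,0) circle (1);
\node at (0,0) {$D$};
\node at (0.95,1.05) {$\g$};
\draw (-1,-3)--(-1,3) node[above]{$d$};
\draw[dashed] (-2,-2) rectangle (2,2);
\draw[dashed] (-2,-3)--(-2,-2);
\draw[dashed] (-2,2)--(-2,3) node[above]{$c$};
\node at (2.4,1.4) {$\g'$};
\fill (-1,-2) circle (3pt);
\fill (-1,2) circle (3pt);
\node at (0,-3.4) {$r$};
\node at (-3.4,0) {$s$};
\end{tikzpicture}
\caption{The cycles $z'(x,c)$ (dashed) and $z(y,d)$ (solid) meet only over the two marked points.}
\end{figure}

\emph{The cycles.} The punctured square deformation retracts onto the union of $\partial D$ and its tangent $r=-1$, by a deformation that changes only $r$ on the edges $s=\pm3$. Hence $W$ deformation retracts onto
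\[ (\{-1\}\times M)\cup(\partial D\times\S). \]
Triangulate $M$ with $\S$ as a subcomplex. Regard $\partial D$ as a single counterclockwise edge $\g$ based at $(-1,0)$. Every twisted cellular $(q+1)$-chain of the retract is uniquely of the form
\[ z(x,c)=\g\times x+\{-1\}\times c,\qquad x\in C_q(\S;\C^k),\ c\in C_{q+1}(M;\C^k), \]
where the coefficient of $\g\times x$ is read at the start of $\g$. Since $\g$ crosses the wall once,
\[ \partial z(x,c)=-\g\times\partial x+\{-1\}\times(U^{-1}x-x+\partial c). \]
So $z(x,c)$ is a cycle exactly when $\partial x=0$ and $\partial c=(1-U^{-1})x$. The vector space $Z$ of such pairs $(x,c)$ therefore maps onto $H^\a_{q+1}(W)$ by $z$, and onto $K$ by $(x,c)\mapsto[x]$.

\emph{The intersection number.} Let $(x,c),(y,d)\in Z$. Expand $\g$ to the boundary $\g'$ of the square $[-2,2]^2$. While doing so, slide its base point along the $r$-axis to $(-2,0)$ and carry the level of $c$ along. This level never meets the wall, so $z(x,c)$ is homologous to
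\[ z'(x,c)=\g'\times x+\{-2\}\times c. \]
This cycle misses $\partial D\times\S$, and it passes through the level $r=-1$ just twice. Along $s=-2$ it has not yet crossed the wall, and it is $x^-$ moving with increasing $r$. Along $s=2$ it has crossed the wall, and it is $(U^{-1}x)^+$ moving with decreasing $r$. Since $z(y,d)$ equals $d$ on that level away from $\S$, we get
\[ z'(x,c)\cdot z(y,d)=\big(x^--(U^{-1}x)^+\big)\cdot d=\l(x,y). \]

Thus the intersection form of $W$ and the form $\l$ have the same pullback to $Z$, and $\sign_\a(W)=\sign(\l)$. For the trivial representation $1-U^{-1}=0$, so $\l=0$ and $\sign(W)=0$. The theorem now follows from \eqref{eqaps}.
\end{proof}

\begin{remark}
Here is the promised check of the sign in theorem \ref{thmproduct}. Let $q$ be even. A change of conventions can only multiply the right side of that theorem, and hence the sum in theorem \ref{thmgeneral}, by some $\kappa=\pm1$ depending on $q$. Take $M=N\times S^1$ with $N^{2q}$ connected and $\sign(N)\neq0$. Let $\S_1,\S_2$ be two fibers and let $U_1=U_2=i\in U(1)$. Then $K$ consists of the pairs $(u,-u)$ with $u\in H_q(N;\C)$, and
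\[ \l\big((u,-u),(w,-w)\big)=(1+i)^2\,u\cdot w=2i\,u\cdot w. \]
So $\sign(\l)=-\sign(N)$. The circle is sent to $-1$, and $\eta(-1)=0$, $\eta(i)=\frac12$. The formula reads $0=\kappa\sign(N)-\sign(N)$, so $\kappa=1$.
\end{remark}

\subsection{Proof of theorem \ref{thmformula}}

Let $X$ be the exterior of $L$, so that $M_L$ is the union of $X$ and $m$ copies of $D^{2q}\times S^1$. Cap off each $V_j$ by a disk $D^{2q}\times\{\mathrm{pt}\}$. This gives a closed hypersurface $\S=\bigsqcup\S_j\subset M_L$ which defines $\v$. Since $2q>q$, the map $H_q(V)\to H_q(\S)$ is onto.

Every $q$-cycle in $V$ bounds in $X$. For $q>1$ this holds because $H_q(X)=0$. For $q=1$ it holds because a push-off of the cycle misses every $V_j$, and so has linking number zero with every $L_j$. Hence $K=H_q(\S;\C^k)$, and the linking numbers defining $\l$ can be computed in $S^{2q+1}$.

Write $x,y\in H_q(V;\C^k)$ as column vectors. The definition of $A$ and the symmetry of linking numbers give
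\[ \lk(x^-,y)=x^*Ay,\qquad \lk(x^+,y)=-\eps\,x^*A^ty. \]
As $U$ is unitary, $\l$ pulls back to
\[ \big(x^*A+\eps\,(U^{-1}x)^*A^t\big)(1-U^{-1})y=x^*(A+\eps UA^t)(1-U^{-1})y. \]

It remains to identify $\sign(\S_j)$. For $q$ odd it is zero. For $q$ even, the intersection number of $a,b\in H_q(V_j)$ is $\lk(a,b^+)-\lk(a,b^-)$, so the intersection form has matrix $A_{jj}+A_{jj}^t$. In both cases $\sign(\S_j)=\sigma_j$, and theorem \ref{thmgeneral} gives the stated formula. \qed

\end{document}
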